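\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\title{Point Sets with Few and with Many Exit Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exit edges of a planar point set form a geometric graph that prevents the order type from changing under continuous motion of the points. Aichholzer et al.\ showed that the minimum number of exit edges of $n$ points lies between $(3n-7)/5$ and $n-3$. We improve the leading constant on both sides: every set of $n\ge4$ points in general position has at least $(3n-5)/4$ exit edges, and some sets have at most $4n/5$. We also show that the maximum number of exit edges lies between $7n^2/34-O(n)$ and $n(n-1)/4$, where the previous leading constants were $1/6$ and $1/3$.
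\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane in general position, that is, with no three on a line. The \emph{order type} of $S$ records the orientation of every triple of points. It can be read off the complete geometric graph on $S$, but many edges of that graph are not needed for this purpose. Aichholzer et al.~\cite{exit} singled out a subset of the edges, the \emph{exit edges}, with the following property: when the points move continuously and generically, the order type cannot change before some point hits an exit edge. The number $e(S)$ of exit edges thus measures the size of a canonical drawing of the order type.

Let $e_{\min}(n)$ and $e_{\max}(n)$ be the smallest and the largest value of $e(S)$ over all sets of $n$ points in general position. It is shown in~\cite{exit} that
\[
\frac{3n-7}{5}\le e_{\min}(n)\le n-3 \qquad (n\ge 9),
\]
and an exhaustive computer search reported there shows that $n-3$ is the true value for $n=9$ and $n=10$. The same paper gives $e_{\max}(n)\le n(n-1)/3$ and examples with $n^2/6+O(n)$ exit edges. In view of the small cases, it is natural to ask whether every point set has $n-O(1)$ exit edges.

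\paragraph{Results}
We answer this question in the negative, and we improve all four leading constants. For every $n\ge4$ we prove
\[
\frac{3n-5}{4}\le e_{\min}(n)\le\Bigl\lfloor\frac{4n}{5}\Bigr\rfloor
\qquad\text{and}\qquad
\frac{7}{34}\,n^2-O(n)\le e_{\max}(n)\le\frac{n(n-1)}{4}.
\]
The lower bound on $e_{\min}(n)$ comes from a local statement: all but at most five points take part in at least three exit edges, as an endpoint or as a witness. It yields $e_{\min}(9)\ge6$ and $e_{\min}(10)\ge7$ without a computer, so after rounding up it is tight for these two values. The upper bound shows that $e_{\min}(n)<n-3$ for all $n\ge16$. We do not determine the optimal leading constants.

\paragraph{Related work}
Exit edges are dual to certain vertices of triangular cells in a line arrangement~\cite{exit}. Levi~\cite{levi} proved that every line of a simple arrangement of at least four lines is incident to at least three triangular cells; see also Gr\"unbaum~\cite{gruenbaum}. F\"uredi and Pal\'asti~\cite{fp} constructed arrangements with $n^2/3-O(n)$ triangular cells. Bereg and Haghpanah~\cite{bh} studied a different representation of order types, by so-called OT-graphs, and compared it experimentally with exit graphs for up to nine points. We know of no earlier improvement of the bounds in~\cite{exit}.

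\paragraph{Outline}
Section~\ref{sec:dual} recalls the dual description of exit edges. Section~\ref{sec:lower} proves the lower bound on $e_{\min}(n)$, and Section~\ref{sec:few} constructs sets with few exit edges. The maximum is treated in Section~\ref{sec:many}. Section~\ref{sec:conclusion} discusses the remaining gaps.

\section{Exit edges and triangular cells}\label{sec:dual}

Throughout, point sets are in general position and $n\ge4$. The notions in this section are taken from~\cite{exit}.

\begin{definition}
Let $a,b,c$ be distinct points of $S$. The point $c$ is a \emph{witness} for the segment $ab$ if no line through $a$ and another point of $S$ strictly separates $b$ from $c$, and no line through $b$ and another point of $S$ strictly separates $a$ from $c$. A segment that has a witness is an \emph{exit edge}.
\end{definition}

We map a point $p=(p_x,p_y)$ to the line $p^*\colon y=p_xx-p_y$. The lines dual to $S$ form an arrangement $\cA$ in the projective plane $\PP^2$. It is \emph{simple}: no three of its lines are concurrent. The cell containing the point at vertical infinity is the \emph{marked cell}.

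Two lines cut $\PP^2$ into two \emph{double wedges}. Let $\triangle$ be an unmarked triangular cell. Its three lines cut $\PP^2$ into four triangles, and the marked cell lies in one of the three other than $\triangle$. Hence exactly one pair of these lines has $\triangle$ and the marked cell in the same double wedge. The crossing of this pair is the \emph{exit vertex} of $\triangle$. If $\triangle$ is bounded in the Euclidean plane, then its exit vertex is the crossing of its lines of smallest and of largest slope.

\begin{proposition}[{Aichholzer et al.~\cite[Theorem~1]{exit}}]\label{prop:dual}
The segment $ab$ is an exit edge with witness $c$ if and only if $a^*$, $b^*$, and $c^*$ bound an unmarked triangular cell of $\cA$ with exit vertex $a^*\cap b^*$.
\end{proposition}

At a vertex $a^*\cap b^*$, two opposite corners belong to the double wedge that contains the marked cell. So a vertex is the exit vertex of at most two cells, and an exit edge has at most two witnesses. Two unmarked triangular cells with the same exit vertex form an \emph{hourglass}, and the two lines through that vertex \emph{slice} it. A cell belongs to at most one hourglass. If $\cA$ has $T$ unmarked triangular cells and $H$ hourglasses, then
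\begin{equation}\label{eq:count}
e(S)=T-H.
\end{equation}

We also use the following standard fact.

\begin{observation}\label{obs:adjacent}
No two triangular cells of $\cA$ share an edge.
\end{observation}

Indeed, two such cells would be bounded by the same three lines and would fill a double wedge of two of them. A fourth line meets both double wedges, so this is impossible.

\section{A lower bound on the number of exit edges}\label{sec:lower}

We say that a point \emph{takes part} in an exit edge if it is an endpoint or a witness of that edge.

\begin{theorem}\label{thm:lower}
Let $S$ be a set of $n\ge4$ points. Every point of $S$ takes part in at least two exit edges, and all but at most five points take part in at least three. Consequently, $e(S)\ge(3n-5)/4$.
\end{theorem}

As in~\cite{exit}, we count along one line at a time. Fix a line $\ell$ of $\cA$. Let $t$ be the number of triangular cells incident to $\ell$, marked or not, and let $h$ be the number of hourglasses sliced by $\ell$. We have $t\ge2h$, and $t\ge3$ by Levi's theorem. The new step is to show that $h=2$ and $t=4$ can occur only next to the marked cell.

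Apply a projective transformation that sends $\ell$ to infinity. The other $n-1\ge3$ lines form a simple Euclidean arrangement without parallel lines. Until the end of the proof of Lemma~\ref{lem:line}, \emph{crossings} and \emph{edges} refer to this arrangement. The marked cell may now be any of its cells. The triangular cells incident to $\ell$ become the cells bounded by just two rays. We call them \emph{wedge cells}, and we call the common endpoint of the two rays the \emph{apex}.

We need two lemmas. The first is a form of the classical extremal argument for finding triangular cells.

\begin{lemma}\label{lem:escape}
Let $x\ne\ell$ be a line of the arrangement, and let $U$ be a subset of an open halfplane bounded by $x$. Suppose that $U$ contains a crossing, and that for every crossing $v\in U$ the two rays that start at $v$, follow the lines through $v$, and lead away from $x$ are contained in $U$. Then $U$ contains the apex of a wedge cell.
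\end{lemma}

\begin{proof}
Take a crossing $v\in U$ farthest from $x$. The two rays from $v$ contain no further crossing, so they bound a wedge cell.
\end{proof}

\begin{lemma}\label{lem:line}
If $t-h\le2$, then $t-h=2$, and the marked cell of $\cA$ is incident to $\ell$ and has four or five sides.
\end{lemma}

\begin{proof}
Since $t\ge\max\{3,2h\}$, we have $(h,t)=(1,3)$ or $(h,t)=(2,4)$.

Consider an hourglass sliced by $\ell$ and a line $x$. The two double wedges of $\ell$ and $x$ are now the two open halfplanes bounded by $x$. Let $x^+$ be the one containing the marked cell, and let $x^-$ be the other. The hourglass consists of two wedge cells in $x^+$, one along each of the two unbounded edges of $x$. Their apexes are the first and the last crossing on $x$.

\medskip
\textbf{Case (i):} $h=1$ and $t=3$. This case is essentially contained in the lower-bound proof of~\cite{exit}. Let $c$ and $d$ be the lines that meet $x$ in its first and last crossing. They are distinct, and neither has a crossing in $x^+$, so they cross in $x^-$. By Lemma~\ref{lem:escape} with $U=x^-$, the third wedge cell has its apex in $x^-$. No apex is left for $x^+$, so by the same lemma $x^+$ contains no crossing.

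It follows that all edges in $x^+$ are unbounded. A cell has at most one edge on $x$ and at most two unbounded edges. Thus the marked cell is unbounded, and it has at most four sides in $\cA$, one of them on $\ell$. It is not a triangle, because the two wedge cells in $x^+$ are unmarked.

\medskip
\textbf{Case (ii):} $h=2$ and $t=4$. Let $x$ and $y$ be the lines that slice the two hourglasses together with $\ell$. Every wedge cell belongs to one of these hourglasses, so every apex lies on $x\cup y$. After an affine transformation, $x$ and $y$ are the coordinate axes. Let $O$ be the origin, and let $Q_1,\dots,Q_4$ be the open quadrants in the usual order, with indices modulo~$4$. We may assume that the marked cell lies in $Q_1$.

Every line other than $x$ and $y$ cuts off a bounded triangle from exactly one quadrant. We call it a \emph{chord} of that quadrant. A chord of $Q_i$ meets each of $Q_{i-1}$ and $Q_{i+1}$ in a ray, and it misses $Q_{i+2}$.

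\medskip
\emph{Claim A. Every crossing in $Q_i$ lies in the closed triangle cut off by some chord of $Q_i$.}

Let $U$ be the set obtained from $Q_i$ by removing all these triangles. A line of the arrangement through a point $v\in U$ is not a chord of $Q_i$, so it meets $Q_i$ in a ray. The part of this ray beyond $v$ leads away from both axes and therefore stays in $U$. If $U$ contained a crossing, Lemma~\ref{lem:escape} would give an apex outside $x\cup y$. This proves Claim~A.

\medskip
\emph{Claim B. Some quadrant has no chord.}

Suppose otherwise. Choose a chord $k_i$ of each $Q_i$ so that the cell $P$ containing $O$ in the arrangement of $k_1,\dots,k_4$ is maximal under inclusion. The cell $P$ is covered by the four closed triangles cut off by these chords. Hence it is bounded and has at least three sides.

Let $i\in\{1,2\}$. The crossing $v$ of $k_i$ and $k_{i+2}$ lies in $Q_j$ for some $j\in\{i-1,i+1\}$. By Claim~A it lies in the triangle cut off by a chord $k$ of $Q_j$, and $v\notin k$ because the arrangement is simple. The two rays from $v$ along $k_i$ and $k_{i+2}$ that stay in $Q_j$ both cross $k$. Hence the two opposite rays do not meet $k$, and the closed convex wedge $W$ that they span is disjoint from $k$. These opposite rays contain the points $k_i\cap x$ and $k_{i+2}\cap x$, which lie on different sides of $O$. Thus $O\in W$, and so the closure of $P$ is contained in $W$ and is disjoint from $k$.

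Now replace $k_j$ by $k$. The new cell of $O$ contains $P$, so by maximality it equals $P$. Since $k$ carries no side of it, all sides of $P$ lie on the three chosen chords other than $k_j$.

Using this for $i=1$ and for $i=2$, we see that one of $k_2,k_4$ and one of $k_1,k_3$ carry no side of $P$. Then $P$ has at most two sides. This contradiction proves Claim~B.

\medskip
The wedge cell along the positive end of $x$ lies in $Q_1$. Its apex is not $O$, since otherwise the cell would be all of $Q_1$ and would be marked. So its second ray starts on the positive part of $x$ and runs inside $Q_1$. The line $c$ of this ray is therefore a chord of $Q_4$, and it has no crossing in $Q_1$. In the same way, the wedge cell along the positive end of $y$ gives a chord $c'$ of $Q_2$. The lines $c$ and $c'$ cross in $Q_1$ or in $Q_3$, and hence in $Q_3$. By Claim~A, the quadrant $Q_3$ has a chord as well.

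By Claim~B, the quadrant $Q_1$ has no chord, and by Claim~A it contains no crossing. So all edges in $Q_1$ are unbounded. The marked cell has at most two such edges, and at most one edge on each of $x$ and $y$. Thus it is unbounded, and it has at most five sides in $\cA$, one of them on $\ell$. It is not a triangle, because all four wedge cells are unmarked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p\in S$ and $\ell=p^*$. By Proposition~\ref{prop:dual}, the exit edges in which $p$ takes part correspond to the exit vertices of the unmarked triangular cells incident to $\ell$. Two of these cells have the same exit vertex only if they form an hourglass sliced by $\ell$. (If $\ell$ were the third line of both cells of an hourglass, each slicing line would have only two vertices, which contradicts $n\ge4$.)

Hence $p$ takes part in $t-h-1$ exit edges if the marked cell is a triangle incident to $\ell$, and in $t-h$ exit edges otherwise. In the first case, Lemma~\ref{lem:line} gives $t-h\ge3$. So in both cases $p$ takes part in at least two exit edges. By the same lemma, equality is possible only if the marked cell has at most five sides and one of them lies on $\ell$. This happens for at most five points. At most four points take part in any one exit edge, and therefore $4e(S)\ge3n-5$.
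\end{proof}

\section{Point sets with few exit edges}\label{sec:few}

\begin{theorem}\label{thm:few}
For every $n\ge4$ there is a set of $n$ points in general position with at most $\lfloor4n/5\rfloor$ exit edges.
\end{theorem}

We construct the dual arrangement. In this section, all arrangements are simple and consist of non-vertical straight lines with distinct slopes, so each is dual to a point set in general position. Cells are still cells in $\PP^2$, and the marked cell contains the point at vertical infinity.

The \emph{sequence} of a line lists the other lines in the order in which it crosses them from left to right. Three lines enclose a bounded triangular cell if and only if, in the sequence of each of them, the other two are consecutive.

The only operation we use is the familiar one of doubling a line. Let $u$ and $v$ be consecutive in the sequence of $\ell$, and let $s$ be an interior point of the edge of $\ell$ between them. To \emph{split $\ell$ between $u$ and $v$}, we replace $\ell$ by two lines $\ell_1$ and $\ell_2$ through $s$, with slopes slightly smaller and slightly larger than that of $\ell$, respectively. The sequences change as follows.
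\begin{itemize}
\item Each of $\ell_1,\ell_2$ inherits the sequence of $\ell$, with the other one inserted between $u$ and $v$.
\item In the sequence of another line $w$, the entry $\ell$ becomes $\ell_1,\ell_2$ if $w$ has smaller slope than $\ell$ and crosses it to the left of $s$, or has larger slope and crosses it to the right of $s$. Otherwise the entry becomes $\ell_2,\ell_1$.
\end{itemize}

\begin{lemma}\label{lem:split}
Splitting $\ell$ increases the number of unmarked triangular cells by at most two, and by at most one if the edge containing $s$ bounds an unmarked triangular cell. Every hourglass that is not sliced by $\ell$ and has no cell incident to this edge survives, with the same slicing lines.
\end{lemma}

\begin{proof}
The other lines cut the thin double wedge between $\ell_1$ and $\ell_2$ into two triangles at $s$ and a number of quadrilaterals. The remaining cells correspond to the old cells, and the marked cell corresponds to the old marked cell. The two cells incident to the edge containing $s$ gain one side each, and every other cell keeps its number of sides. This proves the first statement. The exit vertex and the slicing lines of an hourglass as in the second statement do not move, and both of its cells remain triangular.
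\end{proof}

We keep track of an arrangement together with a family $\cH$ of some of its hourglasses. The \emph{cost} of this pair is $T-|\cH|$, where $T$ is the number of unmarked triangular cells. By~\eqref{eq:count}, the cost is an upper bound on the number of exit edges. A bounded triangular cell is \emph{free} if none of its three lines slices an hourglass of $\cH$. The next lemma adds five lines at cost four, and it can be repeated.

\begin{lemma}\label{lem:round}
Suppose that an arrangement of $n$ lines with a family $\cH$ has cost $\gamma$ and has a free cell. Then for $r=1,2,3,4,5$ there is an arrangement of $n+r$ lines with a family of hourglasses whose cost is at most
\[
\gamma+1,\quad \gamma+2,\quad \gamma+3,\quad \gamma+3,\quad \gamma+4,
\]
respectively. For $r=5$ it again has a free cell.
\end{lemma}

\begin{proof}
Let $A,B,C$ be the lines of the free cell in order of increasing slope. A rotation of the plane by $\pi$ preserves slopes and the marked cell, so we may assume that $A\cap C$ lies below $B$. Then the sequences of $A$, $B$, and $C$ contain the consecutive pairs $BC$, $AC$, and $AB$, respectively.

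We perform five splits. In each of them, the new line of smaller slope is named first.
\begin{enumerate}
\item Split $A$ between $B$ and $C$ into lines $1$ and $2$.
\item Split $C$ between $1$ and $2$ into lines $D$ and $F$.
\item Split $D$ between $1$ and $F$ into lines $5$ and $6$.
\item Split $B$ between $1$ and $F$ into lines $3$ and $4$.
\item Split $F$ between $2$ and $3$ into lines $7$ and $8$.
\end{enumerate}
At every stage, the crossings among the descendants of $A,B,C$ form a consecutive block in the sequence of each descendant. Table~\ref{tab:round} lists these blocks, computed with the two rules above. In particular, it shows that every split is possible. The final lines $1,\dots,8$ are numbered by increasing slope.

\begin{table}[htb]
\centering
\small
$\begin{array}{r@{\;:\;}l|r@{\;:\;}l|r@{\;:\;}l|r@{\;:\;}l|r@{\;:\;}l}
\multicolumn{2}{c|}{\text{Step 1}}&\multicolumn{2}{c|}{\text{Step 2}}&
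\multicolumn{2}{c|}{\text{Step 3}}&\multicolumn{2}{c|}{\text{Step 4}}&
\multicolumn{2}{c}{\text{Step 5}}\\ \hline
1&B\,2\,C & 1&B\,2\,D\,F & 1&B\,2\,5\,6\,F & 1&3\,4\,2\,5\,6\,F & 1&3\,4\,2\,5\,6\,7\,8\\
2&B\,1\,C & 2&B\,1\,F\,D & 2&B\,1\,F\,6\,5 & 2&3\,4\,1\,F\,6\,5 & 2&3\,4\,1\,7\,8\,6\,5\\
B&2\,1\,C & B&2\,1\,F\,D & B&2\,1\,F\,6\,5 & 3&2\,1\,4\,F\,6\,5 & 3&2\,1\,4\,8\,7\,6\,5\\
C&1\,2\,B & D&1\,F\,2\,B & 5&1\,6\,F\,2\,B & 4&2\,1\,3\,F\,6\,5 & 4&2\,1\,3\,8\,7\,6\,5\\
\multicolumn{2}{c|}{} & F&1\,D\,2\,B & 6&1\,5\,F\,2\,B & 5&1\,6\,F\,2\,3\,4 & 5&1\,6\,7\,8\,2\,3\,4\\
\multicolumn{2}{c|}{} & \multicolumn{2}{c|}{} & F&1\,5\,6\,2\,B & 6&1\,5\,F\,2\,3\,4 & 6&1\,5\,7\,8\,2\,3\,4\\
\multicolumn{2}{c|}{} & \multicolumn{2}{c|}{} & \multicolumn{2}{c|}{} & F&1\,5\,6\,2\,3\,4 & 7&1\,5\,6\,2\,8\,3\,4\\
\multicolumn{2}{c|}{} & \multicolumn{2}{c|}{} & \multicolumn{2}{c|}{} & \multicolumn{2}{c|}{} & 8&1\,5\,6\,2\,7\,3\,4
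\end{array}$
\caption{The crossings among the descendants of $A,B,C$ after each step, from left to right.}
\label{tab:round}
\end{table}

None of the split lines slices an hourglass of $\cH$. Moreover, a triangular cell incident to a split edge is bounded by three descendants of $A,B,C$, so it does not belong to an hourglass of $\cH$. By Lemma~\ref{lem:split}, the whole family $\cH$ survives.

We name a bounded triangular cell by its three lines. The edges split in Steps 1, 2, and 3 bound the cells $ABC$, $12C$, and $1DF$, respectively. So each of these steps increases $T$ by at most one, which settles $r\le3$. Steps 4 and 5 increase $T$ by at most two each, for a total of at most seven.

The last column of Table~\ref{tab:round} shows that the following six triples are triangular cells:
\[
\begin{array}{ll}
124 \text{ and } 134, & \text{both with exit vertex } 1\cap4;\\
268 \text{ and } 278, & \text{both with exit vertex } 2\cap8;\\
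348 \text{ and } 378, & \text{both with exit vertex } 3\cap8.
\end{array}
\]
We add these three new hourglasses to $\cH$. The cost is then at most $\gamma+7-3=\gamma+4$. The same column shows that $567$ is a triangular cell. It is free, because the new hourglasses are sliced only by the lines $1,2,3,4,8$. This settles $r=5$.

For $r=4$, omit Step 3 and give $D$ the name $6$. The final blocks are those of the last column with line $5$ deleted. The same three hourglasses appear, and $T$ increases by at most six. So the cost is at most $\gamma+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Four points in convex position have two exit edges, so let $n\ge5$.

Take the four points $(\pm1,\pm1)$ and the point $o=(0,1/2)$. Each diagonal of the square is an exit edge with two witnesses, namely $o$ and the corner on the other side of that diagonal. The top side of the square is an exit edge with witness $o$. This accounts for five triangular cells in the dual, and a simple arrangement of five lines has exactly five~\cite{gruenbaum}. Apply a small shear to make the $x$-coordinates distinct, and let $\cH$ consist of the two hourglasses of the diagonals. The cost is $3$, and $o^*$ slices neither hourglass.

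The cell belonging to the top side is bounded, since the $x$-coordinate of $o$ lies strictly between those of the two top corners. Split $o^*$ at its edge on this cell, into $o_1$ and $o_2$. Then split $o_1$ at its edge on one of the two new triangular cells. By Observation~\ref{obs:adjacent}, neither edge is incident to a cell of an hourglass in $\cH$. Lemma~\ref{lem:split} now gives cost at most $4$ for six lines and at most $5$ for seven lines. Moreover, $o_2$ and the two copies of $o_1$ bound a free cell.

For $n\ge7$, write $n=7+5k+r$ with $0\le r\le4$. Apply Lemma~\ref{lem:round} $k$ times to add five lines, and once more to add $r$ lines if $r>0$. For $r=0,1,2,3,4$ the cost is at most $4k+5$, $4k+6$, $4k+7$, $4k+8$, $4k+8$, respectively. In each case this equals $\lfloor4n/5\rfloor$.
\end{proof}

\section{Point sets with many exit edges}\label{sec:many}

The bound $n(n-1)/3$ in~\cite{exit} counts triangular cells. Counting vertices gives a better one.

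\begin{proposition}\label{prop:upper}
Every set $S$ of $n\ge4$ points has at most $n(n-1)/4$ exit edges.
\end{proposition}

\begin{proof}
By Observation~\ref{obs:adjacent}, a vertex of $\cA$ is incident to at most two triangular cells. If there are two, they occupy opposite corners and so lie in the same double wedge of the two lines through the vertex. Hence the exit vertex of one cell is the exit vertex of every unmarked triangular cell incident to it.

Each of the $T$ unmarked triangular cells therefore has two vertices among the $\binom n2-e(S)$ vertices that are not exit vertices. Each such vertex is used at most twice, so $T\le\binom n2-e(S)$. Since $e(S)\le T$, the claim follows.
\end{proof}

For the lower bound we use equally spaced points in the group of a cubic curve. This device is classical for the orchard problem~\cite{bgs}, and in dual form it underlies the arrangements of F\"uredi and Pal\'asti~\cite{fp}. For such sets most exit edges have two witnesses, as noted in~\cite{exit}. The additional idea here is that the two witnesses are consecutive on the curve. We can therefore delete every second point from an arc whose points serve mainly as witnesses.

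\begin{theorem}\label{thm:many}
For every $n\ge4$ there is a set of $n$ points in general position with at least $\frac{7}{34}n^2-O(n)$ exit edges.
\end{theorem}

\begin{proof}
Let $N$ be a large integer. For real $u$ with $|u|\le N/2-1$, put
\[
p(u)=(\tan\varphi,\ \sin\varphi\cos\varphi),\qquad\text{where }\varphi=\frac{\pi(u+1/6)}{N}.
\]
These points lie on the graph of $f(x)=x/(1+x^2)=\operatorname{Re}\,(x-\mathrm{i})^{-1}$, and their $x$-coordinates increase with $u$. The second divided difference of $f$ at three distinct values $x_j=\tan\varphi_j$ is
\[
\operatorname{Re}\prod_{j=1}^3(x_j-\mathrm{i})^{-1}
=-\cos\varphi_1\cos\varphi_2\cos\varphi_3\,\sin(\varphi_1+\varphi_2+\varphi_3).
\]
Thus, for distinct $u_1,u_2,u_3$,
\begin{equation}\label{eq:collinear}
p(u_1),p(u_2),p(u_3)\text{ are collinear}\iff u_1+u_2+u_3+\tfrac12\in N\ZZ .
\end{equation}

Let $J$ be a set of integers in $[-N/2+1,N/2-1]$ that contains all even integers of this interval, and let $S=\{p(j): j\in J\}$. By~\eqref{eq:collinear}, $S$ is in general position. Call a pair $a<b$ in $J$ \emph{good} if there is a real $s$ with $a+1<s<b-1$ and $a+b+s+\frac12\in N\ZZ$.

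We claim that every good pair spans an exit edge. One of $s\pm\frac12$ is an even integer $c$, and we have $c\in J$ and $a<c<b$. Suppose that the line through $p(a)$ and some $p(j)\in S$ strictly separates $p(b)$ from $p(c)$. Both of these points lie to the right of $p(a)$, and $p(s)$ lies on the segment $p(a)p(b)$. So the slope of the line lies strictly between the slopes of $p(a)p(s)$ and $p(a)p(c)$. By continuity, the line passes through $p(u)$ for some $u$ strictly between $s$ and $c$. Since $2u\notin\ZZ$, the numbers $a,j,u$ are distinct and violate~\eqref{eq:collinear}. The same argument applies to lines through $p(b)$. Hence $p(c)$ is a witness for $p(a)p(b)$.

Now fix $0<\alpha\le1/4$. Let $J$ consist of the even integers of the interval and its odd integers $j$ with $|j|>\alpha N$. Then $|J|=(1-\alpha)N+O(1)$. After scaling by $1/N$, the set $J$ has density $\rho(x)=1/2$ for $|x|\le\alpha$ and $\rho(x)=1$ elsewhere. The number of good pairs is
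\[
N^2\iint_\Omega\rho(x)\rho(y)\,dx\,dy+O(N),
\]
where $\Omega$ is the union of the three disjoint polygons
\[
\Omega_k=\bigl\{(x,y)\in[-\tfrac12,\tfrac12]^2:\ 2x+y<k<x+2y\bigr\},\qquad k\in\{-1,0,1\}.
\]

The polygon $\Omega_0$ has vertices $(0,0)$, $(-\frac14,\frac12)$, $(-\frac12,\frac12)$, $(-\frac12,\frac14)$ and area $\frac18$. The triangle $\Omega_1$ has vertices $(0,\frac12)$, $(\frac14,\frac12)$, $(\frac13,\frac13)$ and area $\frac1{48}$. The map $(x,y)\mapsto(-y,-x)$ preserves $\Omega_0$ and exchanges $\Omega_1$ with $\Omega_{-1}$. So $\Omega$ has area $\frac16$. Its part with $|x|\le\alpha$ has area $\frac34\alpha^2+\frac14\alpha^2=\alpha^2$, with the two terms coming from $\Omega_0$ and $\Omega_1$. By symmetry, its part with $|y|\le\alpha$ has the same area. The intersection of these two parts has area $\frac12\alpha^2$. Therefore
\[
\iint_\Omega\rho(x)\rho(y)\,dx\,dy
=\frac16-\frac12\cdot2\alpha^2+\frac14\cdot\frac{\alpha^2}{2}
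=\frac16-\frac78\,\alpha^2 .
\]

For $\alpha=4/21$ we obtain $\frac{17}{21}N+O(1)$ points and at least $\frac{17}{126}N^2-O(N)$ exit edges. Given a large $n$, choose $N$ so that $n-O(1)\le|J|\le n$, and add further odd integers to $J$ until $|J|=n$. Good pairs remain good, and $\frac{17}{126}\cdot\bigl(\frac{21}{17}\bigr)^2=\frac7{34}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The minimum number of exit edges lies between $3n/4-O(1)$ and $4n/5$, and the correct constant remains open. The proof of Theorem~\ref{thm:lower} shows what an example with $3n/4+o(n)$ exit edges would have to look like. Almost every point would take part in exactly three exit edges, and almost every exit edge would have two witnesses. The sets of Theorem~\ref{thm:few} meet the first requirement. They miss the second, because each round of Lemma~\ref{lem:round} pairs up only six of its seven additional triangular cells. We do not know whether this loss can be avoided.

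For the maximum, the leading constant lies between $7/34$ and $1/4$. By the proof of Proposition~\ref{prop:upper}, reaching $1/4$ would require the opposite behavior: almost every exit edge would have a single witness, and almost every other vertex of the dual arrangement would be incident to two triangular cells.

\end{document}
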